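# One leaf, one row: a short proof of the bijection between parallelogram polyominoes and binary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval, Boussicault, Bouvel and Silimbani showed that marking the first cell of every row and column gives a bijection from parallelogram polyominoes to binary trees, and they determined its inverse explicitly. We give a short, self-contained proof of both statements. The map is bijective because there is exactly one way to insert the row or column that carries a new leaf. The formula for the inverse can then be read off the polyomino. An appendix gives short proofs of the hook formula and the identities in the same paper.

## 1. Introduction

The main theorem of [1] says that a natural map $\Psi$ from parallelogram polyominoes to binary trees is a bijection with an explicit inverse $\Lambda$. It is stated in full as Theorem 1 below.

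**Previous proofs.** The shortest previous proof of bijectivity that I know proves that $\Psi$ is injective, and then quotes the fact that both families are counted by the Catalan numbers (see [9]). This argument appears in [1, §5.1], and for pairs of forests in Boussicault, Rinaldi and Socci [7, Proposition 2]. Prellberg's recent paper [11] quotes the result from [7]. The argument assumes the enumeration that the bijection is meant to explain, and it does not identify the inverse. Battaglino [4, §2.3.1] gives a related bijection with plane trees.

The only previous proof I know of the full theorem is the one in [1]. In addition to injectivity, it uses:

- a characterization of non-ambiguous trees by pairs of linear extensions;
- a criterion, proved by convexity and connectivity arguments, for a filled tree to be a parallelogram polyomino;
- a case analysis on common ancestors to verify that criterion;
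- an extension of the marking and filling maps to pattern-avoiding diagrams.

**What is new.** We prove the full theorem, for the same maps $\Psi$ and $\Lambda$, with none of these four ingredients and no enumeration. One induction shows that every tree has exactly one preimage. Since that preimage is already a polyomino, we never have to check that $\Lambda$ produces one, which is the laborious part of [1]. The proof uses no outside result.

Two of our observations have precursors. Boussicault and Laborde-Zubieta [6, §4] delete and restore the rows and columns belonging to leaves in order to reduce *periodic* parallelogram polyominoes to their trunks; see also [3]. The monotonicity used in Step 2 is also used in [11, Lemma 4.3] to order the levels of a forest. The contribution here is to turn these observations into a complete proof of Theorem 1.

## 2. The theorem

The cell $v=(x,y)$ lies in row $X(v)=x$ and column $Y(v)=y$. Rows are numbered downwards and columns rightwards, starting from $0$. This is the picture of [1] rotated by $45^\circ$.

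**Non-ambiguous trees.** A *non-ambiguous tree* is a finite subset of $\mathbb N^2$, whose elements we call *dots*, such that:

- $(0,0)$ is a dot, called the root;
- every other dot has a dot above it in its column, or a dot to its left in its row, but not both;
- no row or column of the bounding rectangle is empty.

The *left child* of a dot is the next dot below it in its column, if there is one. Its *right child* is the next dot to its right in its row, if there is one. This defines a binary tree, called the *shape*.

**Parallelogram polyominoes.** A *parallelogram polyomino* of size $n$ is the set of cells between two lattice paths, each made of $n+1$ down or right steps, which meet only at their common endpoints. We place its first cell at $(0,0)$. Equivalently, its rows are nonempty integer intervals $[a_0,b_0],\dots,[a_m,b_m]$ with $a_0=0$ and

$$a_{x-1}\le a_x\le b_{x-1}\le b_x\qquad(1\le x\le m).\tag{1}$$

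The numbers of rows and columns add up to $n+1$. The family is closed under transposition.

**The map $\Psi$.** Put a dot in the first cell of each row of $P$ and in the top cell of each column. Call this set of dots $S(P)$. All of row $0$ is dotted, and by (1),

$$\text{the dots of row }x\ge1\text{ lie in column }a_x\text{ and in columns }b_{x-1}+1,\dots,b_x.\tag{2}$$

Since $a_x\le b_{x-1}$, only $(0,0)$ is both first in its row and top of its column. Hence $S(P)$ is a non-ambiguous tree with $n$ dots. Let $\Psi(P)$ be its shape.

**The map $\Lambda$.** Let $T$ be a binary tree. Attach a virtual vertex $\rho$ having the root of $T$ as its right child. For $v\in T$, consider the path from $\rho$ to $v$.

- Let $t(v)$ be the number of turns of this path.
- Delete from $T$ the strict descendants of $v$ and, at each turn of the path, the child subtree that the path does not enter. Let $z(v)$ be the number of remaining vertices.

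Number the left children in $T$ by $1,2,\dots$ in the lexicographic order of the pairs $(t,z)$. Number the right children separately in the same way, leaving the root unnumbered. (Step 2 shows that there are no ties.)

Draw the root at $(0,0)$. Draw the $i$th left child in row $i$ and in its parent's column. Draw the $j$th right child in column $j$ and in its parent's row. Call the resulting set of dots $A(T)$.

The *filling* $F(A)$ of a set of dots $A$ consists of $A$ and all cells that have both a dot to their left in their row and a dot above them in their column. Put $\Lambda(T)=F(A(T))$.

> **Theorem 1** ([1, §5]). For every $n\ge1$, the map $\Psi$ is a bijection from parallelogram polyominoes of size $n$ to binary trees with $n$ vertices. Its inverse is $\Lambda$, and $S(\Lambda(T))=A(T)$. In particular, $A(T)$ is a non-ambiguous tree of shape $T$, and $\Lambda(T)$ is a parallelogram polyomino.

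## 3. The proof

### Step 1. Every tree has exactly one preimage

We use induction on the number of vertices. The one-vertex tree comes only from the single cell.

Let $T$ be a larger tree, and let $w$ be a leaf with parent $v$. Transposing a polyomino mirrors its tree, so we may assume that $w$ is a left child. By induction, $T-w$ has a unique preimage $P$. The figure shows how to add $w$; the symbol `o` denotes an undotted cell.

```
      P                     P+

  * * v                 * * v
  * o o                 * o o
    * o * *     -->       * o * *
        * o                 w o o    <- new row
                              * o
```

*Existence.* Let $y$ be the column of $v$ in $P$, and let $[a,b]$ be the last row of $P$ with $a\le y$. The dot $v$ lies in this row or an earlier one, so $y\le b$. Insert the row $[y,b]$ immediately after $[a,b]$, and call the result $P^+$.

Condition (1) still holds: we have $a\le y\le b$, and the following row $[a',b']$, if any, satisfies $y<a'\le b\le b'$. The new row ends where its predecessor ends. So by (2) it has a single dot, in column $y$, and the dots of the other rows are unchanged.

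As $v$ has no left child in $T-w$, it was the lowest dot in its column. The new dot is therefore its left child, and $\Psi(P^+)=T$.

*Uniqueness.* Suppose that $\Psi(Q)=T$, where $Q$ has rows $[a_i,b_i]$ and $w$ lies at $(x,y)$. By (1) and (2):

- $x\ge1$ and $a_x=y$, because $w$ is a left child;
- $b_x=b_{x-1}$, because $w$ has no right child;
- $a_{x+1}>y$ if row $x+1$ exists, because $w$ has no left child.

Delete row $x$. Since $b_x=b_{x-1}$, condition (1) survives, and by (2) the only change to the dots is the loss of $w$. The result has tree $T-w$, so it is $P$.

Finally, $v$ lies in column $y$, and row $x-1$ is the last row of $P$ that starts at or before column $y$. Hence $Q=P^+$.

This proves that $\Psi$ is a bijection. To identify its inverse, fix any tree $T$ and now let $P$ denote the preimage of $T$. Identify the vertices of $T$ with the dots of $P$.

### Step 2. The dots of $P$ form $A(T)$

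Write the path from $\rho$ to $v$ as a word in $\mathsf R$ and $\mathsf L$. Let the *code* $c(v)$ be its sequence of run lengths. For example, $\mathsf{RRLRRR}$ has code $(2,1,3)$. The length of $c(v)$ is $t(v)+1$.

In dictionary order, with proper prefixes first, $c(v)$ precedes $c(u)$ in each of two situations:

- $u$ is a strict descendant of $v$;
- the two paths separate at a vertex where the path to $v$ turns and the path to $u$ goes straight on.

Any two distinct vertices are in one of these situations, possibly with their roles exchanged. So the vertices deleted in the definition of $z(v)$ are exactly those whose codes come after $c(v)$. Thus $z(v)$ is the dictionary rank of $c(v)$, and the $(t,z)$ order is simply: *shorter codes first, and codes of equal length in dictionary order*. Denote this order by $\prec$.

Give $\rho$ the empty code and place it at $(0,-1)$. Call a vertex *even* or *odd* according to the length of its code. The even vertices are $\rho$ and the left children; they are the first vertices of the rows. The odd vertices are the root and the right children; they are the tops of the columns. By (1) and its transpose,

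$$
\begin{aligned}
Y(u)<Y(v)&\implies X(u)<X(v)&&\text{for even }u,v,\\
X(u)<X(v)&\implies Y(u)<Y(v)&&\text{for odd }u,v.
\end{aligned}\tag{3}
$$

**Claim.** *Let $u\prec v$. If both are even, then $X(u)<X(v)$. If both are odd, then $Y(u)<Y(v)$.*

We use induction on the length of $c(u)$. The case $u=\rho$ is clear. Otherwise, let $u'$ and $v'$ be the vertices at which the last runs of the two paths begin. Their codes are obtained by dropping the last entries of $c(u)$ and $c(v)$, so $u'\preceq v'$.

If $u'=v'$, then $u$ and $v$ lie on the same straight branch, with $v$ farther along, and the claim holds. If $u'\prec v'$ and $u,v$ are even, then $u',v'$ are odd, and induction gives

$$Y(u)=Y(u')<Y(v')=Y(v).$$

Now (3) gives $X(u)<X(v)$. For odd $u,v$, exchange $X$ and $Y$. This proves the claim.

Each row other than row $0$ contains exactly one left child, and row $0$ contains none. By the claim, the $i$th left child therefore lies in row $i$. Likewise, the $j$th right child lies in column $j$. Each child shares its other coordinate with its parent. Hence $S(P)=A(T)$.

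### Step 3. Filling the dots gives $P$

An undotted cell of $P$ is neither first in its row nor top of its column, so it belongs to $F(S(P))$.

Conversely, suppose that $(x,y)$ has a dot to its left and a dot $(x',y)$ above it. Then $a_x<y\le b_{x'}\le b_x$, so $(x,y)\in P$.

Therefore $P=F(S(P))=F(A(T))=\Lambda(T)$, and Theorem 1 is proved. $\blacksquare$

## Appendix. The enumerative results of [1]

For completeness, we prove the hook formula and the identities of [1]. These proofs are independent of Theorem 1. They start from known decompositions, credited below. The arguments for (6) and (8) and for the identity in A.4 are algebraic, whereas those in [1] are bijective.

### A.1. The hook formula

Let $l(T)$ and $r(T)$ be the numbers of left and right children in $T$. If $v$ is a left (respectively right) child, let $h(v)$ be the number of left (respectively right) children in its subtree, counting $v$ itself.

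> **Proposition 2.** The number of non-ambiguous trees of shape $T$ is
> $$N(T)=\frac{l(T)!\;r(T)!}{\prod_{v\ne\mathrm{root}}h(v)}.$$

We remove the root, as is done for complete trees in [1, §4.1] and for labelled trees in [2, §1.2]. Doing this directly on the grid avoids both linear extensions and Knuth's hook formula.

*Proof.* The left children are exactly the first dots of the rows other than row $0$, and similarly for right children and columns. So a non-ambiguous tree of shape $T$ has rows $0,\dots,l(T)$ and columns $0,\dots,r(T)$.

Suppose that the root has left child $u$ and right child $v$, with subtrees $L$ and $R$. The dots in any row or column form a descending chain in the tree, so no row or column meets both $L$ and $R$. Thus:

- $L$ occupies $h(u)=l(L)+1$ of the nonzero rows, while $R$ occupies row $0$ and the other $l(R)$ rows;
- $R$ occupies $h(v)=r(R)+1$ of the nonzero columns, while $L$ occupies column $0$ and the other $r(L)$ columns.

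On its own rows and columns, each part is a non-ambiguous tree.

Conversely, take any such division of the rows and columns, and any non-ambiguous trees of shapes $L$ and $R$. The two parts share no row or column, and adding the root only supplies a parent for $u$ and $v$. We obtain a non-ambiguous tree of shape $T$. Hence

$$N(T)=\frac{l(T)!}{h(u)!\,l(R)!}\cdot\frac{r(T)!}{h(v)!\,r(L)!}\,N(L)\,N(R).\tag{4}$$

With $W(T)=N(T)/(l(T)!\,r(T)!)$, this reads

$$W(T)=\frac{W(L)}{h(u)}\cdot\frac{W(R)}{h(v)}.$$

If $R$ is absent, then $N(T)=N(L)$ and $W(T)=W(L)/h(u)$; the case where $L$ is absent is symmetric. Since $W=1$ for a single vertex, induction gives the formula. $\square$

### A.2. Carlitz's identities

Let $\beta_k$ count the non-ambiguous trees with $2k+1$ dots in which every dot has zero or two children. These have $l=r=k$. Summing (4) over shapes gives

$$\beta_0=1,\qquad\beta_{n+1}=\sum_{i+j=n}\binom{n+1}{i}\binom{n+1}{j}\beta_i\beta_j.\tag{5}$$

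We now use the classical Riccati calculation (compare [8]). Put

$$\theta=s\frac{d}{ds},\qquad U=\sum_{k\ge0}\frac{\beta_ks^{k+1}}{k!\,(k+1)!},\qquad J=\sum_{m\ge0}\frac{(-s)^m}{(m!)^2}=J_0(2\sqrt s).$$

Equation (5) says that $\theta U=s+U^2$. This equation has only one power series solution with zero constant term. Since $\theta^2J=-sJ$, the series $-\theta J/J$ is such a solution. Therefore $U=-\theta J/J$, and

$$\sum_{k\ge0}\frac{\beta_ks^{k+1}}{((k+1)!)^2}=-\log J_0(2\sqrt s).$$

Comparing coefficients of $s^{k+1}$ in $UJ=-\theta J$ gives

$$\sum_{j=0}^k(-1)^j\binom{k+1}{j+1}\binom kj\beta_j=1\qquad(k\ge0).\tag{6}$$

### A.3. Hanna's identity

Let $C_j=\frac1{j+1}\binom{2j}{j}$. We show that

$$\sum_{j=0}^n(-1)^j\beta_jC_j\binom{n+j}{2j}^2=0\qquad(n\ge1).\tag{7}$$

As in [1], we combine (6) with two binomial sums. There the sums are evaluated by an involution and by a computer-generated WZ certificate. Both are in fact finite differences. Put

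$$\lambda_k=(-1)^{n-k}\binom nk\binom{n+k}{k}=(-1)^{n-k}\binom{n+k}{2k}\binom{2k}{k}.$$

The expression $\binom{n+k}{k}/(k+1)$ is a polynomial in $k$ of degree $n-1$, so its $n$th difference vanishes:

$$\sum_{k=0}^n\frac{\lambda_k}{k+1}=\sum_{k=0}^n(-1)^{n-k}\binom{n+k}{2k}C_k=0.\tag{8}$$

For $0\le j\le n$, the $(n-j)$th difference of $\binom{x}{n+j}$ is $\binom{x}{2j}$. Evaluating it at $x=n+j$ gives

$$
\begin{aligned}
\sum_{k=0}^n\lambda_k\binom kj^2
&=\binom nj\binom{n+j}{j}\sum_{k=j}^n(-1)^{n-k}\binom{n-j}{k-j}\binom{n+k}{n+j}\\
&=\binom nj\binom{n+j}{j}\binom{n+j}{2j}
=\binom{2j}{j}\binom{n+j}{2j}^2.
\end{aligned}\tag{9}
$$

Dividing (6) by $k+1$ gives

$$\sum_{j=0}^k\frac{(-1)^j\beta_j}{j+1}\binom kj^2=\frac1{k+1}.$$

Multiply by $\lambda_k$ and sum over $0\le k\le n$. By (8) and (9), the result is (7).

### A.4. The Ehrenborg–Steingrímsson identity

Let $M(k,\ell)$ count the non-ambiguous trees with $k$ columns and $\ell$ rows. Define the unsigned Stirling numbers of the first kind by

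$$p_n(s)=s(s+1)\cdots(s+n-1)=\sum_{k=1}^n\left[{n\atop k}\right]s^k.$$

The identity of [10], in the form proved in [1, §3.1], is

$$\sum_{k=1}^n\left[{n\atop k}\right]M(k,\ell)=n^{\ell-1}\,n!\qquad(n,\ell\ge1).$$

We use the decomposition applied to $\Gamma$-free matrices in [5]. Take a non-ambiguous tree with $k$ columns and $\ell+1$ rows, whose last row has $m$ dots. All of these dots except the first are alone in their columns. Delete the last row and those $m-1$ columns.

What remains is an arbitrary non-ambiguous tree with $k-m+1$ columns and $\ell$ rows. The positions of the $m$ dots form an arbitrary $m$-subset of the $k$ columns. Therefore

$$M(k,\ell+1)=\sum_{m=1}^k\binom km M(k-m+1,\ell).$$

Define a linear functional on polynomials without constant term by $\varphi_\ell(s^k)=M(k,\ell)$. The recurrence says that $\varphi_{\ell+1}(p)=\varphi_\ell(Dp)$, where

$$Dp(s)=s\bigl(p(s+1)-p(s)\bigr).$$

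We have $Dp_n=np_n$. Also $\varphi_1(p)=p(1)$, because $M(k,1)=1$. Hence $\varphi_\ell(p_n)=n^{\ell-1}p_n(1)=n^{\ell-1}n!$, as required.

## References

Section and proposition numbers refer to the arXiv versions.

[1] J.-C. Aval, A. Boussicault, M. Bouvel and M. Silimbani, *Combinatorics of non-ambiguous trees*, Adv. in Appl. Math. 56 (2014), 78–108; arXiv:1305.3716.

[2] J.-C. Aval, A. Boussicault, B. Delcroix-Oger, F. Hivert and P. Laborde-Zubieta, *Non-ambiguous trees: new results and generalisation (full version)*, arXiv:2103.07294.

[3] J.-C. Aval, A. Boussicault, P. Laborde-Zubieta and M. Pétréolle, *Generating series of periodic parallelogram polyominoes*, arXiv:1612.03759.

[4] D. Battaglino, *Enumeration of polyominoes defined in terms of pattern avoidance or convexity constraints*, arXiv:1405.3146.

[5] B. Bényi and P. Hajnal, *Combinatorial properties of poly-Bernoulli relatives*, arXiv:1602.08684.

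[6] A. Boussicault and P. Laborde-Zubieta, *Periodic parallelogram polyominoes*, arXiv:1611.03766.

[7] A. Boussicault, S. Rinaldi and S. Socci, *The number of directed $k$-convex polyominoes*, Discrete Math. 343 (2020), 111731; arXiv:1501.00872.

[8] L. Carlitz, *A sequence of integers related to the Bessel functions*, Proc. Amer. Math. Soc. 14 (1963), 1–9.

[9] M.-P. Delest and G. Viennot, *Algebraic languages and polyominoes enumeration*, Theoret. Comput. Sci. 34 (1984), 169–206.

[10] R. Ehrenborg and E. Steingrímsson, *The excedance set of a permutation*, Adv. in Appl. Math. 24 (2000), 284–299.

[11] T. Prellberg, *Enumeration of $k$-convex polyominoes by semi-perimeter*, arXiv:2611.02072 (2026).
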